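\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\bbP}{\mathbb{P}}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Determinantal varieties for convex patterns]{Normality of
determinantal varieties for convex patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

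\begin{abstract}
Keep an arbitrary interval of entries in each row of a generic
matrix. We prove that the minors of a given size formed from the
kept entries generate a prime ideal, and that the quotient ring is
normal and Cohen--Macaulay in every characteristic. This extends
the classical theorems on ladder determinantal rings. The main
tool is a vanishing theorem for line bundles on a variety of
nested subspaces.
\end{abstract}

\maketitle

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of arbitrary
characteristic, and $r$ is always a positive integer. For integers
$a$ and $b$ we write $[a, b]$ for the set of integers $j$ with $a
\leq j \leq b$, and we call such sets intervals. Vector bundles
are identified with locally free sheaves, and a vector space is
identified with the trivial bundle which it defines.

A \emph{pattern} is a subset $P$ of $[1, m] \times [1, n]$. Its
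\emph{rows} are the sets $P_i = \{ j \mid (i, j) \in P \}$, which
we assume to be nonempty. The points of the affine space $k^P$ are
the partial matrices with entries at the positions in $P$, and the
coordinate ring of $k^P$ is $S = k [T_{ij}]_{(i, j) \in P}$. Let
$X_r (P) \subseteq k^P$ be the Zariski closure of the set of
partial matrices which can be completed to an $m \times n$-matrix
of rank at most $r$. These varieties are the basic objects in the
algebraic theory of low rank matrix completion (see \cite{KTT,
BBS}). The obvious equations of $X_r (P)$ are the $(r + 1)$-minors
of the generic matrix $T = (T_{ij})$ which involve only positions
in $P$. We denote by $I_{r + 1} (P)$ the ideal of $S$ generated by
them. One would like to know for which patterns $I_{r + 1} (P)$ is
the full ideal of $X_r (P)$, and what the singularities of $X_r
(P)$ are.

For $r = 1$ both questions have complete answers. The variety $X_1
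(P)$ is the toric variety of the bipartite graph with the set of
edges $P$. It is normal and Cohen--Macaulay (\cite{SVV}), and its
ideal equals $I_2 (P)$ if and only if this graph is chordal
bipartite, i.e., has no induced cycle of length at least six
(\cite{OH}). The case of the set of vertices of a convex polyomino
was studied by Qureshi \cite{Q}.

For arbitrary $r$ the starting point is the theorem of Hochster
and Eagon \cite{HE}: if $P$ is the full rectangle, then $S / I_{r
+ 1} (P)$ is a normal Cohen--Macaulay domain. It has been extended
to Abhyankar's \emph{ladders}, i.e., the patterns which together
with $(i, j)$ and $(i', j')$, where $i \leq i'$ and $j \leq j'$,
contain $(i, j')$ and $(i', j)$. For a ladder the ring $S / I_{r +
1} (P)$ is a domain by Narasimhan \cite{N}, it is Cohen--Macaulay
by Herzog and Trung \cite{HT}, it is normal by Conca \cite{C}, and
it has rational singularities by Conca and Herzog \cite{CH} (see
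\cite{G} for minors of mixed sizes). For other patterns much less
is known. Bernstein, Blekherman and Sinn
\cite[Theorem~5.3]{BBS} showed, over the complex numbers, that a
chordal bipartite pattern with $I_{r + 1} (P) = 0$ satisfies $X_r
(P) = k^P$. The rings $k [X_2 (P)]$ have recently been studied
under the name of binomial edge rings. They were proved to be
normal and Cohen--Macaulay for complete bipartite graphs
(\cite{H}) and for skew Ferrers diagrams (\cite{LS}), and these
patterns are again ladders (see \cite{HS} for a family of
nonbipartite graphs).

We call a pattern \emph{convex} if each of its rows is an
interval. Nothing is assumed about the relative position of these
intervals. Every ladder becomes convex once its empty columns are
deleted, but then the left and the right ends of its rows both
move monotonically. In particular no row of a ladder contains
three pairwise disjoint rows, so no permutation of rows and
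columns turns the convex pattern
\[
\begin{bmatrix}
* & * & * & * & * & * & * & * & * \\
{*} & * & * & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot \\
\cdot & \cdot & \cdot & * & * & * & \cdot & \cdot & \cdot \\
\cdot & \cdot & \cdot & \cdot & \cdot & \cdot & * & * & * \\
{*} & * & * & * & * & * & * & \cdot & \cdot \\
\cdot & \cdot & * & * & * & * & * & * & *
\end{bmatrix}
\]
into a ladder. For a convex pattern $P$ and $b \in [r + 1, n]$,
let $\mu_b$ be the number of indices $i$ with $[b - r, b]
\subseteq P_i$, and put
\[
h = \sum_{b = r + 1}^n \max \{ \mu_b - r, 0 \}.
\]
Our main theorem answers both questions for all convex patterns
and all ranks.

\begin{theo} \label{theomain}
Let $P$ be a convex pattern. Then $I_{r + 1} (P)$ is the ideal of
$X_r (P)$. It is a prime ideal of height $h$, and the ring $S /
I_{r + 1} (P)$ is normal and Cohen--Macaulay. In characteristic
zero this ring has rational singularities.
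\end{theo}

The vertices of a convex polyomino form a convex pattern, so
Theorem~\ref{theomain} extends the result of \cite{Q} on convex
polyominoes from $2$-minors to minors of any size. Further, the
matrices $(x_i y_j' - y_i x_j')$ are exactly the matrices of rank
at most two. Hence the case $r = 2$ gives the following
generalization of the results of \cite{H, LS} quoted above.

\begin{coro}
If $P$ is a convex pattern, then the binomial edge ring $k [x_i
y_j' - y_i x_j' \mid (i, j) \in P]$ is normal and Cohen--Macaulay,
and its ideal of relations is $I_3 (P)$.
\end{coro}

In contrast with the case $r = 1$, Theorem~\ref{theomain} does not
hold for all chordal bipartite patterns. Let $r = 2$ and let $P$
consist of the pairs $(i, j) \in [1, 7] \times [1, 7]$ with $i
\leq 2$, or $j \leq 2$, or $i = j$. An induced cycle of length at
least six cannot pass through a full row or a full column, so $P$
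is chordal bipartite. The ideal $I_3 (P)$ is generated by the five
principal minors on the sets $\{ 1, 2, i \}$, $i \in [3, 7]$.
Where $T_{11} T_{22} \neq T_{12} T_{21}$, they express the five
entries $T_{ii}$ through the remaining ones, so $I_3 (P)$ has a
minimal prime of height five. But $I_3 (P)$ is contained in the
ideal $(T_{11}, T_{12}, T_{21}, T_{22})$ of height four. Thus $S /
I_3 (P)$ is neither a domain nor Cohen--Macaulay.

We shall obtain Theorem~\ref{theomain} from a statement about the
syzygies of $X_r (P)$, in which minors do not appear.

\begin{theo} \label{theosyz}
Let $P$ be a convex pattern and $X = X_r (P)$. Then $X$ is a
normal variety of codimension $h$ in $k^P$, with rational
singularities in characteristic zero. Moreover,
\[
\Tor_p^S (k [X], k)_c = 0 \quad \text{unless} \quad p \leq h
\text{ and } c \leq (r + 1) p.
\]
\end{theo}

Indeed, the bound on $p$ and the Auslander--Buchsbaum formula show
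that $k [X]$ is Cohen--Macaulay. The bound on $c$ shows that the
ideal $J$ of $X$ is generated in degrees at most $r + 1$. By
\cite{HE}, $J$ is the intersection of $S$ with the ideal generated
by all $(r + 1)$-minors of $T$. So $J$ has no nonzero forms of
degree at most $r$, and its forms of degree $r + 1$ are linear
combinations of minors. Different minors have no monomial in
common, hence such a combination lies in $S$ only if every minor
occurring in it does. Therefore $J = I_{r + 1} (P)$.

Theorem~\ref{theosyz} is trivial for $n \leq r$, so from now on we
assume that $n > r$. We prove it by presenting $X$ as the image of
a vector bundle under a proper map, following the method of Kempf,
Lascoux and Weyman (see \cite{Ke, W}). The base of the bundle
depends only on $n$ and $r$. Let $E = k^n$, and for $B \subseteq
[1, n]$ let $E_B$ be the corresponding coordinate subspace. Call
an interval $B \subseteq [1, n]$ \emph{long} if $|B| > r$. Let $Y$
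be the projective scheme of all families $(K_B)$ of subspaces,
indexed by the long intervals, such that
\begin{equation} \label{nested}
K_B \subseteq E_B, \qquad \dim K_B = |B| - r, \qquad K_{B'}
\subseteq K_B \text{ for } B' \subseteq B.
\end{equation}
We denote the tautological bundles on $Y$ by $\calK_B$, and we put
$K_B = 0$ and $\calK_B = 0$ if $|B| \leq r$. Every long interval
$[a, b]$ gives a line bundle
\[
\calL_{[a, b]} = \calK_{[a, b]} / \calK_{[a, b - 1]}.
\]

\begin{theo} \label{theovan}
The scheme $Y$ is a smooth irreducible variety of dimension $r (n
- r)$. For any long intervals $B_1, \ldots, B_c$, not necessarily
distinct,
\[
H^j (Y, \calL_{B_1} \otimes \cdots \otimes \calL_{B_c}) = 0 \quad
\text{for } j > \frac{r c}{r + 1}.
\]
\end{theo}

Theorem~\ref{theovan} is proved in Section~\ref{sect2}, together
with a twisted version of it which is responsible for the
Cohen--Macaulay property. In Section~\ref{sect3} we derive
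Theorem~\ref{theosyz} from these results.

\section{Varieties of nested subspaces} \label{sect2}

Put $s = n - r$. Let $\Gr^\circ$ be the dense open subset of the
Grassmannian $\Gr (s, E)$ formed by the subspaces $K$ such that $K
\cap E_B = 0$ for every interval $B$ with $r$ elements. If $K \in
\Gr^\circ$ and $B$ is long, then $E_B$ maps onto $E / K$, so $\dim
(K \cap E_B) = |B| - r$. It follows that the open subset
\[
Y^\circ = \{ (K_B) \in Y \mid K_{[1, n]} \in \Gr^\circ \}
\]
of $Y$ consists exactly of the families $(K \cap E_B)$ with $K \in
\Gr^\circ$. In particular $Y$ is not empty.

The scheme $Y$ is a relative of the Bott--Samelson varieties in
Magyar's description \cite{M} and of the brick manifolds of
Escobar \cite{E}. We prove its smoothness by the general position
argument which is used for desingularizations of Richardson
varieties (compare \cite{B}).

\begin{prop} \label{propsmooth}
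The scheme $Y$ is smooth and irreducible of dimension $r s$.
\end{prop}

\begin{proof}
Let $C$ be the scheme of the families $(K_B)$ of subspaces of $E$
which satisfy the second and the third condition
in~\eqref{nested}. Such a family can be chosen in the following
steps. First we choose the partial flag $K_{[1, r + 1]} \subset
\cdots \subset K_{[1, n]}$, which is a point of a flag variety of
dimension $r s + \binom{s}{2}$. Next we go through the long
intervals $[a, b]$ with $a \geq 2$ in the lexicographic order, and
choose $K_{[a, b]}$ subject to
\[
K_{[a, b - 1]} \subset K_{[a, b]} \subset K_{[a - 1, b]}.
\]
At this moment the first space is already a subspace of
codimension two in the last one. So each of these $\binom{s}{2}$
steps is a $\bbP^1$-bundle, and $C$ is smooth and irreducible of
dimension $r s + s (s - 1)$.

Let $W$ be the scheme of triples consisting of a point $(K_B)$ of
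$C$ and two complete flags $F_1 \subset \cdots \subset F_n = E$
and $E = F_1' \supset \cdots \supset F_n'$, such that $K_{[1, b]}
\subseteq F_b$ and $K_{[a, n]} \subseteq F_a'$ for all $a$ and
$b$. We choose $F_{n - 1}, \ldots, F_1$ in this order. Then $F_b /
K_{[1, b]}$ is an arbitrary hyperplane in the space $F_{b + 1} /
K_{[1, b]}$ of dimension $\min \{ b, r \} + 1$. The second flag is
treated symmetrically. Thus $W \to C$ is a tower of projective
bundles of relative dimension
\[
2 \sum_{b = 1}^{n - 1} \min \{ b, r \} = r (r - 1) + 2 r s,
\]
and $W$ is smooth and irreducible of dimension $r s + n (n - 1)$.

The projection from $W$ to the variety of pairs of flags is $\GL
(E)$-equivariant. Its scheme-theoretic fibre over the pair given
by $F_b = E_{[1, b]}$ and $F_a' = E_{[a, n]}$ is $Y$, because
$K_{[a, b]}$ lies in both $K_{[1, b]}$ and $K_{[a, n]}$, while
$E_{[1, b]} \cap E_{[a, n]} = E_{[a, b]}$. The orbit map of this
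pair makes $\GL (E)$ a principal $(k^*)^n$-bundle over the open
set of pairs of opposite flags. By base change, the action map
$\GL (E) \times Y \to W$ is a principal $(k^*)^n$-bundle over a
nonempty open subset of $W$. Hence $\GL (E) \times Y$ is smooth
and irreducible of dimension $r s + n^2$, and the claim follows.
\end{proof}

We shall compute cohomology on $Y$ by forgetting the subspaces
$K_B$ one at a time. A set $\calF$ of long intervals is called
\emph{admissible} if it contains all intervals with $r + 1$
elements and all long subintervals of its members. Let $Y_\calF$
be the scheme of the families $(K_B)_{B \in \calF}$
satisfying~\eqref{nested}. For $B \in \calF$ the bundles $\calK_B$
and $\calL_B$ are defined on $Y_\calF$, and we do not distinguish
in notation between a bundle and its pull-backs. The largest
admissible set gives $Y$. The smallest one, denoted by $\calF_0$,
gives $(\bbP^r)^s$, and the line bundles $\calL_{[b - r, b]}$, $b
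\in [r + 1, n]$, are the bundles $\calO (-1)$ of the factors. We
put
\[
\Theta = \bigotimes_{b = r + 1}^n \calL_{[b - r, b]}.
\]

We say that $B \in \calF$ is \emph{removable} if it is maximal in
$\calF$ with respect to inclusion and $|B| \geq r + 2$. In this
case $\calF \setminus \{ B \}$ is admissible. If $\calG \subsetneq
\calF$ are admissible, then any longest member of $\calF \setminus
\calG$ is removable. So one can pass from $\calF$ to $\calG$ by
deleting removable intervals successively.

\begin{lemm} \label{lemmstep}
For every admissible $\calF$ the scheme $Y_\calF$ is Gorenstein of
pure dimension $r s$. Let $B = [a, b]$ be a removable member of
$\calF$, let $B' = [a + 1, b]$ and $\calG = \calF \setminus \{ B
\}$, and let $\pi : Y_\calF \to Y_\calG$ be the projection. Then
\[
\omega_{Y_\calF} \simeq \pi^* \omega_{Y_\calG} \otimes \calL_B^r
\otimes \calL_{B'}^{-r} \qquad \text{and} \qquad R \pi_* \calL_B^d
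\simeq \calL_{B'}^d \text{ for } d \in [0, r].
\]
\end{lemm}

\begin{proof}
On $Y_\calG$ we have the bundle $\calV = E_B / \calK_{[a, b - 1]}$
of rank $r + 1$ and the line bundle $\calM = \calL_{B'}$. Since
$\calK_{[a + 1, b - 1]} \subseteq \calK_{[a, b - 1]}$, the
inclusion $\calK_{B'} \subseteq E_B$ induces a map $\calM \to
\calV$. Let $\rho : \bbP \to Y_\calG$ be the bundle of lines in
$\calV$, with the tautological subbundle $\calL = \calO (-1)$. A
choice of $K_B$ containing $K_{[a, b - 1]}$ is a point of $\bbP$,
and the only remaining condition is $K_{B'} \subseteq K_B$. Hence
$Y_\calF$ is the zero scheme in $\bbP$ of the composition $\calM
\to \calV \to \calV / \calL$, which is a section $\sigma$ of the
bundle $\calM^{-1} \otimes \calV / \calL$ of rank $r$. The
restriction of $\calL$ to $Y_\calF$ is $\calL_B$.

Each fibre of $\pi$ is a point or $\bbP^r$, so $\pi$ is
surjective. This applies to all removable intervals in all
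admissible sets. Consequently $Y \to Y_\calF$ is surjective, and
$\dim Y_\calF \leq r s$ by Proposition~\ref{propsmooth}. The first
claim is clear for $\calF_0$, and by induction we may assume that
it holds for $\calG$. Then $\bbP$ is Gorenstein of pure dimension
$r s + r$. Therefore $\sigma$ is a regular section, and $Y_\calF$
is Gorenstein of pure dimension $r s$. The formula for
$\omega_{Y_\calF}$ follows by adjunction from
\[
\omega_\rho \simeq \calL^{r + 1} \otimes (\det \calV)^{-1}, \qquad
\det (\calM^{-1} \otimes \calV / \calL) \simeq \calM^{-r} \otimes
\det \calV \otimes \calL^{-1}.
\]

Since $\Omega_\rho^1 \simeq \calL \otimes (\calV / \calL)^*$, the
Koszul complex of $\sigma$ gives a resolution of $\calL_B^d$ on
$\bbP$ whose $i$th term is
\[
\calM^i \otimes \Omega_\rho^i (i - d), \quad i \in [0, r].
\]
Let $i, d \in [0, r]$. By Bott's formula for projective spaces,
which holds in every characteristic, $R \rho_* \Omega_\rho^i (i -
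d) = 0$ for $i \neq d$, while $R \rho_* \Omega_\rho^d \simeq \calO
[-d]$. Hence $R \pi_* \calL_B^d \simeq \calM^d$.
\end{proof}

The canonical bundle of $Y_{\calF_0}$ is $\Theta^{r + 1}$. For a
fixed right end $b$ the factors supplied by Lemma~\ref{lemmstep}
telescope, and we get
\begin{equation} \label{canonical}
\omega_Y \simeq \Theta \otimes \bigotimes_{b = r + 1}^n \calL_{[1,
b]}^r.
\end{equation}

A \emph{monomial of degree $c$} on $Y_\calF$ is a product
$\bigotimes_{B \in \calF} \calL_B^{d_B}$ with nonnegative
exponents $d_B$ whose sum is $c$. The next lemma allows us to
replace exterior powers of quotient bundles by monomials.

\begin{lemm} \label{lemmext}
Let $[a, b] \in \calF$, let $E'$ be a subspace of $E$ containing
$E_{[a, b]}$, and put $\calV = E' / \calK_{[a, b]}$. Let $\calA$
be a vector bundle on $Y_\calF$, and let $i \geq 0$ and $j$ be
integers. Assume that $H^{j + p} (Y_\calF, \calA \otimes \calN) =
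0$ whenever $p \in [0, i]$ and $\calN$ is a monomial of degree $p$
in the bundles $\calL_{[a, b']}$, $b' \in [a + r, b]$. Then $H^j
(Y_\calF, \calA \otimes \bigwedge^i \calV) = 0$.
\end{lemm}

\begin{proof}
Write $\calK = \calK_{[a, b]}$ and $\Gamma^p \calK = (\Sym^p
\calK^*)^*$. There is an exact sequence
\[
0 \to \Gamma^i \calK \to \cdots \to \Gamma^p \calK \otimes
{\textstyle \bigwedge^{i - p}} E' \to \cdots \to {\textstyle
\bigwedge^i} E' \to {\textstyle \bigwedge^i} \calV \to 0,
\]
dual to a graded piece of the Koszul complex of the surjection
$(E')^* \to \calK^*$. The bundle $\calK$ has a filtration with the
quotients $\calL_{[a, b']}$, $b' \in [a + r, b]$. Hence $\Gamma^p
\calK$ has a filtration whose quotients are monomials of degree
$p$ in these bundles, and $H^{j + p} (Y_\calF, \calA \otimes
\Gamma^p \calK) = 0$ for $p \in [0, i]$. It remains to tensor the
sequence with $\calA$ and split it into short exact sequences.
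\end{proof}

Together with Proposition~\ref{propsmooth}, the first part of the
following proposition proves Theorem~\ref{theovan}.

\begin{prop} \label{propvan}
Let $\calF$ be admissible and let $\calN$ be a monomial of degree
$c$ on $Y_\calF$. Then
\begin{enumerate}
\item $H^j (Y_\calF, \calN) = 0$ for $j > r c / (r + 1)$,
\item $H^j (Y_\calF, \Theta \otimes \calN) = 0$ for $j > c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\calA, \theta)$ be one of the pairs $(\calO, r / (r + 1))$
and $(\Theta, 1)$. We have to show that $H^j (Y_\calF, \calA
\otimes \calN) = 0$ for $j > \theta c$, and we use induction on
$|\calF|$.

Let $d \geq 0$. The higher cohomology of the bundles $\calO (-d)$
and $\calO (-1 - d)$ on $\bbP^r$ is concentrated in degree $r$. It
is nonzero only if $d \geq r + 1$ for the first bundle, and only
if $d \geq r$ for the second one. In both cases this means $r \leq
\theta d$, so for $\calF = \calF_0$ the claim follows from the
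K\"unneth formula.

Assume that $\calF \neq \calF_0$, choose a removable $B = [a, b]$,
and keep the notation of Lemma~\ref{lemmstep}. Write $\calN =
\calL_B^d \otimes \calN'$, where $\calN'$ is a monomial on
$Y_\calG$. We use a second induction on $d$, for all $\calN'$ and
$j$ at once. If $d \leq r$, then Lemma~\ref{lemmstep} and the
projection formula give
\[
H^j (Y_\calF, \calA \otimes \calN) \simeq H^j (Y_\calG, \calA
\otimes \calL_{B'}^d \otimes \calN'),
\]
and the first induction applies.

Let $d \geq r + 1$ and $j > \theta c$. The line subbundle
$\calL_B$ of $\calV = E_B / \calK_{[a, b - 1]}$ gives the exact
Koszul complex
\[
0 \to \calL_B^d \to \calL_B^{d - 1} \otimes \calV \to \cdots \to
\calL_B^{d - r - 1} \otimes {\textstyle \bigwedge^{r + 1}} \calV
\to 0.
\]
So it suffices to prove that
\[
H^{j - i + 1} (Y_\calF, \calA \otimes \calL_B^{d - i} \otimes
\calN' \otimes {\textstyle \bigwedge^i} \calV) = 0 \quad \text{for
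} i \in [1, r + 1].
\]
By Lemma~\ref{lemmext} this reduces to
\begin{equation} \label{reduced}
H^{j - i + 1 + p} (Y_\calF, \calA \otimes \calL_B^{d - i} \otimes
\calN' \otimes \calN'') = 0,
\end{equation}
where $p \in [0, i]$ and $\calN''$ is a monomial of degree $p$ on
$Y_\calG$. Put $u = i - p$. The monomial $\calL_B^{d - i} \otimes
\calN' \otimes \calN''$ has degree $c - u$, and the exponent of
$\calL_B$ in it is less than $d$. Since $u \in [0, r + 1]$, we
have $(1 - \theta) u \leq 1$, and therefore
\[
j - i + 1 + p > \theta c - u + 1 \geq \theta (c - u).
\]
Thus \eqref{reduced} holds by the second induction.
\end{proof}

\begin{coro} \label{corovan}
Let $\calF$ be admissible, let $\calN$ be a monomial of degree $c$
on $Y_\calF$, and let $C_1, \ldots, C_e \in \calF$. Then
\[
H^j \Bigl( Y_\calF, \Theta \otimes \calN \otimes \bigotimes_{i =
1}^e (\det \calK_{C_i})^{-1} \Bigr) = 0 \quad \text{for } j > c.
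\]
\end{coro}

\begin{proof}
For $e = 0$ this is Proposition~\ref{propvan}(2). Since $(\det
\calK_{C_e})^{-1} \simeq \bigwedge^r (E_{C_e} / \calK_{C_e})$,
Lemma~\ref{lemmext} reduces the claim to the case of $e - 1$
intervals, with $j$ and $c$ replaced by $j + p$ and $c + p$.
\end{proof}

\section{Collapsing to determinantal varieties} \label{sect3}

Let $P$ be a convex pattern with the rows $P_i = [a_i, b_i]$, and
let $X = X_r (P)$. After renumbering the rows we may assume that
\[
a_1 \leq a_2 \leq \cdots \leq a_m.
\]
We regard the $i$th row of a partial matrix $x \in k^P$ as a
linear form $x_i$ on $E_{P_i}$. Thus $k^P$ is the dual of the
space $M = \bigoplus_{i = 1}^m E_{P_i}$, and $S = \Sym M$.
Consider the subbundle $\calK = \bigoplus_{i = 1}^m \calK_{P_i}$
of the trivial bundle $M$ on $Y$, and its annihilator
\[
Z = \{ ((K_B), x) \in Y \times k^P \mid x_i (K_{P_i}) = 0 \text{
for all } i \in [1, m] \}.
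\]
It is the total space of a vector bundle on $Y$, hence a smooth
irreducible variety. The projection $q : Z \to k^P$ is proper.

\begin{lemm} \label{lemmimage}
We have $q (Z) = X$ and $\codim X \geq h$.
\end{lemm}

\begin{proof}
Let $K \in \Gr^\circ$. A linear form on $E_{P_i}$ vanishes on $K
\cap E_{P_i}$ if and only if it extends to a linear form on $E$
vanishing on $K$. So the image of the part of $Z$ lying over
$Y^\circ$ consists of the restrictions to $P$ of the $m \times
n$-matrices which annihilate some $K \in \Gr^\circ$. These
matrices are dense among the matrices of rank at most $r$, since
the latter form the image of a vector bundle on $\Gr (s, E)$. As
$Z$ is irreducible and $q$ is proper, we get $q (Z) = X$.

For every $b$ with $\mu_b > r$ select $r$ of the $\mu_b$ rows
containing $[b - r, b]$. Let $P_i$ be one of the other $\mu_b - r$
rows containing this interval. The minor on the columns $[b - r,
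b]$, the selected rows and the $i$th row vanishes on $X$, while
the cofactor of $T_{ib}$ in it does not. Hence, in the function
field $k (X)$, the entry $T_{ib}$ is a rational function of the
entries in the earlier columns and of the selected entries in the
$b$th column. By induction on $b$, all the $h$ entries $T_{ib}$
obtained in this way can be omitted from the generators of $k
(X)$. Thus $\dim X \leq |P| - h$.
\end{proof}

Let
\[
D = \{ (i, b) \in P \mid [b - r, b] \subseteq P_i \},
\]
and for $U \subseteq D$ put $\calL_U = \bigotimes_{(i, b) \in U}
\calL_{[a_i, b]}$. The bundle $\calK$ has a filtration with the
quotients $\calL_{[a_i, b]}$, $(i, b) \in D$. So $\bigwedge^c
\calK$ has a filtration whose quotients are the monomials
$\calL_U$ with $|U| = c$.

\begin{prop} \label{proprange}
If $H^j (Y, \bigwedge^c \calK) \neq 0$, then
\[
c - h \leq j \leq \frac{r c}{r + 1}.
\]
\end{prop}

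\begin{proof}
The upper bound follows from Theorem~\ref{theovan}. By Serre
duality, for the lower bound it is enough to prove that
\begin{equation} \label{dual}
H^l (Y, \omega_Y \otimes \calL_U^{-1}) = 0 \quad \text{for } l > r
s + h - c,
\end{equation}
where $U \subseteq D$ and $|U| = c$. We do this by pushing the
line bundle forward to a scheme $Y_\calF$ on which
Corollary~\ref{corovan} applies.

Let $\calF$ consist of the intervals with $r + 1$ elements and of
the long intervals which are contained in $P_i$ for more than $r$
indices $i$. This set is admissible. For an admissible set $\calH$
and $b \in [r + 1, n]$, let $\alpha_\calH (b)$ be the smallest $a$
with $[a, b] \in \calH$.

Let $D''$ be the set of all $(i, b) \in D$ such that $(i', b) \in
D$ for at least $r$ indices $i' < i$, and let $D' = D \setminus
D''$. Then $|D''| = h$, and $D'$ has at most $r$ elements in each
column. We need two properties of this partition.

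(a) \emph{If $(i, b) \in D''$, then $[a_i, b] \in \calF$ and $(i,
b') \in D''$ for all $b' \in [a_i + r, b]$.} Indeed, if $i' < i$
and $(i', b) \in D$, then $a_{i'} \leq a_i$, so $P_{i'}$ contains
$[a_i, b]$. There are at least $r$ such indices $i'$, and $P_i$
contains $[a_i, b]$ as well.

(b) \emph{If $(i, b) \in D'$, then $a_i \leq \alpha_\calF (b)$.}
Otherwise $\alpha_\calF (b) < a_i \leq b - r$, so the interval
$[\alpha_\calF (b), b]$ has more than $r + 1$ elements, and it is
contained in $P_{i'}$ for more than $r$ indices $i'$. Each of them
satisfies $(i', b) \in D$ and $a_{i'} < a_i$, hence $i' < i$. This
contradicts $(i, b) \in D'$.

Put $U' = U \cap D'$ and $U'' = U \cap D''$, so that
\begin{equation} \label{split}
\omega_Y \otimes \calL_U^{-1} \simeq (\omega_Y \otimes
\calL_{U'}^{-1}) \otimes \calL_{D'' \setminus U''} \otimes
\calL_{D''}^{-1}.
\end{equation}
By (a), the last two factors are defined on $Y_\calF$. The first
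of them is a monomial of degree $h - |U''|$. The second one equals
$\bigotimes_i (\det \calK_{C_i})^{-1}$, where $i$ runs through the
rows which meet $D''$, and $C_i \in \calF$ is the longest of the
intervals $[a_i, b]$ with $(i, b) \in D''$.

In order to handle the factor $\omega_Y \otimes \calL_{U'}^{-1}$,
we define for every admissible set $\calH$ the line bundle
\[
\calN_\calH = \Theta \otimes \bigotimes_{b = r + 1}^n
\calL_{[\alpha_\calH (b), b]}^r \otimes \bigotimes_{(i, b) \in U'}
\calL_{[\max \{ a_i, \alpha_\calH (b) \}, b]}^{-1}
\]
on $Y_\calH$. If $\calH$ is the set of all long intervals, then
$\calN_\calH \simeq \omega_Y \otimes \calL_{U'}^{-1}$
by~\eqref{canonical}. Let $B = [a, b]$ be a removable member of an
arbitrary $\calH$. Then $a = \alpha_\calH (b)$, the bundle
$\calL_B$ is not a factor of $\Theta$, and its exponent in the
above expression is
\[
r - |\{ i \mid (i, b) \in U' \text{ and } a_i \leq a \}|.
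\]
This number belongs to $[0, r]$. The expression for $\calN_{\calH
\setminus \{ B \}}$ arises from the one for $\calN_\calH$ by
replacing $\calL_B$ with $\calL_{[a + 1, b]}$. Hence, by
Lemma~\ref{lemmstep} and the projection formula, the derived
direct image of $\calN_\calH$ on $Y_{\calH \setminus \{ B \}}$ is
$\calN_{\calH \setminus \{ B \}}$. Repeating this step, we see
that the derived direct image of $\omega_Y \otimes
\calL_{U'}^{-1}$ on $Y_\calF$ is $\calN_\calF$. By (b),
\[
\calN_\calF = \Theta \otimes \bigotimes_{b = r + 1}^n
\calL_{[\alpha_\calF (b), b]}^{r - u_b},
\]
where $u_b \leq r$ is the number of elements of $U'$ in the $b$th
column. So $\calN_\calF$ is the product of $\Theta$ and a monomial
of degree $r s - |U'|$.

Combining this with~\eqref{split} we obtain
\[
H^l (Y, \omega_Y \otimes \calL_U^{-1}) \simeq H^l \Bigl( Y_\calF,
\Theta \otimes \calN \otimes \bigotimes_i (\det \calK_{C_i})^{-1}
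\Bigr),
\]
where $\calN$ is a monomial of degree $(r s - |U'|) + (h - |U''|)
= r s + h - c$. Now \eqref{dual} follows from
Corollary~\ref{corovan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theosyz}]
We apply \cite[Theorem~5.1.2]{W}, which is valid in any
characteristic. For a subbundle $\calK$ of a trivial bundle $M$ on
a projective variety $Y$, with the annihilator $Z \subseteq Y
\times M^*$, it provides a minimal complex $F_\bullet$ of graded
free modules over $S = \Sym M$ such that
\[
F_p = \bigoplus_{c \geq 0} H^{c - p} (Y, {\textstyle \bigwedge^c}
\calK) \otimes S (-c) \quad \text{and} \quad H_p (F_\bullet)
\simeq H^{-p} (Z, \calO_Z)
\]
for all integers $p$. By Proposition~\ref{proprange} with $j = c -
p$, the module $S (-c)$ can occur in $F_p$ only if
\begin{equation} \label{range}
p \leq h \quad \text{and} \quad 0 \leq c \leq (r + 1) p.
\end{equation}
In particular $F_p = 0$ for $p < 0$, and $F_0 = H^0 (Y, \calO_Y)
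\otimes S = S$. Hence $H^j (Z, \calO_Z) = 0$ for $j > 0$, and the
$S$-module $H^0 (Z, \calO_Z)$ is generated by $1$. Since $Z$ is
reduced and $q (Z) = X$, this means that $H^0 (Z, \calO_Z) = k
[X]$.

The regular functions on a smooth irreducible variety form an
integrally closed domain, so $X$ is normal. The complex
$F_\bullet$ is the minimal free resolution of $k [X]$,
and~\eqref{range} gives the required vanishing of $\Tor_p^S (k
[X], k)_c$. The codimension of $X$ does not exceed the projective
dimension of $k [X]$, which is at most $h$. By
Lemma~\ref{lemmimage} it equals $h$.

Finally, let $k$ have characteristic zero. By
\cite[Theorem~1]{Ko}, a variety $X$ has rational singularities
provided there is a proper morphism $q : Z \to X$ from a smooth
variety such that the natural map $\calO_X \to R q_* \calO_Z$ has
a left inverse in the derived category. In our situation $X$ is
affine, and we have just shown that this map is an isomorphism.
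\end{proof}

\end{document}
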